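\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\proofend}{\hfill $\Box$}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\hC}{\widehat{\mathbb{C}}}

\title{The matching problem via complementary media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smooth Jordan curves on which the Neumann--Poincar\'e operator has a nontrivial kernel. This is the matching problem of Ebenfelt, Khavinson and Shapiro: to find nonconstant holomorphic functions inside and outside the curve whose boundary values are complex conjugate. Rational lemniscates have been the only smooth curves known to admit a solution. One solution generates infinitely many, so further examples cannot be produced by moving a single eigenvalue through zero. We treat the two sides of the curve as complementary media and adapt the reflecting argument used by Nguyen to prove superlensing. We show that {\bf every} smooth Jordan curve is a $C^\infty$ limit of examples of two new kinds: real analytic curves that are not algebraic, and $C^\infty$ curves that are nowhere analytic. We also determine all solutions that are smooth up to the curve and have nonvanishing derivative there. Each comes from a rational lemniscate by cancelling a pair of complementary layers.
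\end{abstract}

\section{Introduction}

A layer of material with coefficient $-1$ can undo the effect of a neighbouring layer with coefficient $+1$. Nicorovici, McPhedran and Milton discovered this for an annulus in \cite{NMM}, and Pendry and Ramakrishna called such layers complementary in \cite{PR}. Nguyen gave the principle a rigorous form in \cite{Ng-Complementary, Ng-Superlensing}. A reflection across the interface turns the transmission conditions into a Cauchy problem, which forces the field to agree with its reflection. The part of the field that spoils this comparison is localized, so one can remove it and glue what remains. In \cite{Ng-Superlensing} this argument shows that a lens magnifies an arbitrary object.

\medskip
We apply the principle to a question about a single inclusion. Let $\Gamma \subset \mC$ be a smooth (that is, $C^\infty$) Jordan curve. Let $\Omega_+$ be its bounded side and $\Omega_-$ its other side in the Riemann sphere $\hC$. The Neumann--Poincar\'e operator of $\Gamma$ is
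\begin{equation*}
K\psi(z) = \frac{1}{2\pi} \int_\Gamma \frac{\langle \zeta - z, \nu(\zeta) \rangle}{|\zeta - z|^2}\, \psi(\zeta)\, |d\zeta|, \qquad z \in \Gamma,
\end{equation*}
where $\nu$ is the outer unit normal; see \cite{KPS, AKMP} for its spectral theory. Ebenfelt, Khavinson and Shapiro \cite{EKS} asked for which curves $K$ has a nontrivial kernel, and reformulated the question as follows. Let $\psi$ be real and H\"older continuous, and let $f$ and $-g$ be the restrictions of its Cauchy integral to $\Omega_+$ and $\Omega_-$. The Plemelj formulas give
\begin{equation}\label{plemelj}
f + g = \psi \quad \mbox{ and } \quad \re (f - g) = 2 K\psi \quad \mbox{ on } \Gamma .
\end{equation}
Thus $K\psi = 0$ exactly when $f = \bar g$ on $\Gamma$. The search for such a nonconstant pair $(f,g)$ is the {\it matching problem}.

It is convenient to combine $f$ and $\bar g$ into one function. A {\it folded map} of $\Gamma$ is a nonconstant continuous function $U: \hC \to \mC$ that is holomorphic in $\Omega_+$ and antiholomorphic in $\Omega_-$. We call $\Gamma$ a {\it matching curve} if it has a folded map. A folded map is {\it regular} if it is smooth up to $\Gamma$ from each side and its derivative along $\Gamma$ never vanishes.

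If $U$ is a H\"older continuous folded map, normalized by $U(\infty) = 0$, then $\psi = 2\re U$ satisfies $K\psi = 0$ by Cauchy's formula and \eqref{plemelj}. The powers of $U$ are folded maps too, so the kernel of $K$ is then infinite dimensional. If $U$ is Lipschitz, then $u = \re U$ is a finite energy solution of the equation of a lossless negative inclusion,
\begin{equation}\label{lossless}
\dive (s_0 \nabla u) = 0 \mbox{ in } \mathbb{R}^2, \qquad s_0 = -1 \mbox{ in } \Omega_+, \quad s_0 = 1 \mbox{ in } \Omega_- .
\end{equation}
Indeed, $s_0\nabla u$ is a rotated gradient of $\im U$.

\medskip
A {\it rational lemniscate} is a Jordan curve of the form $\{|r| = 1\}$ with $r$ rational. We may assume that $|r| < 1$ in $\Omega_+$. Then
\begin{equation}\label{def-Ur}
U_r = r \mbox{ in } \overline{\Omega}_+, \qquad U_r = 1/\bar r \mbox{ in } \Omega_-
\end{equation}
is a regular folded map. This example, usually credited to M.~Melnikov, appears in \cite{EKS}, where it is also shown that within a certain class of domains only the disk admits a solution. Whether there are matching curves besides the lemniscates was left open; see also \cite{KPS}. The closest earlier work is that of Lazebnik, Paris\'e and Younsi \cite{LPY}. Using conformal welding and harmonic measure, they found other examples among non-smooth curves, of any Hausdorff dimension between $1$ and $2$. For smooth curves, the classical setting of the double layer potential, lemniscates have to our knowledge remained the only examples.

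Two features make the smooth case resistant to perturbation arguments. The operator $K$ is infinitely smoothing, so Fredholm theory says nothing at the point $0$ of its spectrum. Moreover, a solution is never alone: infinitely many eigenvalues have to vanish at once.

\medskip
Our construction works with the map $U$ instead of the operator. Start from a lemniscate and one of its folded maps. Near the curve, $U$ is invariant under the Schwarz reflection $R$, so two thin layers on opposite sides are complementary. Farther away, $R$ is recovered by solving $U(R(z)) = U(z)$, and it can branch at critical points of $U$. We remove a small neighbourhood of a critical point {\it on one side only}, glue in the map $U + \eps$ in its place, and restore the complex structure. The matching condition on the interface is untouched. The critical value, however, has moved on one side and not on the other, and the reflection acquires a singularity. The properties of the new curve are read off from these singularities.

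\medskip
We say that $\Gamma$ is $\eta$-close to $\Gamma_*$ in $C^k$ if it has a parametrization within $C^k$ distance $\eta$ of the arclength parametrization of $\Gamma_*$. Our first result answers the question for smooth curves. The second, Theorem~\ref{thm2}, is a classification and is stated in Section~\ref{sect-other}.

\begin{theorem}\label{thm1}
Let $\Gamma_*$ be a smooth Jordan curve, $k \ge 1$ and $\eta > 0$. There are matching curves $\Gamma_1$ and $\Gamma_2$, both $\eta$-close to $\Gamma_*$ in $C^k$, with the following properties.
\begin{enumerate}
\item[i)] $\Gamma_1$ is smooth, none of its arcs is real analytic, and it has a Lipschitz folded map.
\item[ii)] $\Gamma_2$ is real analytic, none of its arcs lies on an algebraic curve, and it has a regular folded map.
\end{enumerate}
In particular, neither curve is a rational lemniscate, and on each of them the Neumann--Poincar\'e operator has an infinite dimensional kernel.
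\end{theorem}

Taking a circle for $\Gamma_*$ and $k = 2$ gives strictly convex examples. In i), Lipschitz cannot be improved to $C^1$ (Remark~\ref{rem-C1}).

These inclusions resonate at the largest possible rate. Replace $-1$ by $-1 + i\delta$ in $s_0$, and let $u_\delta$ be the field of a compactly supported source $j \in L^2$ with mean zero. Testing its equation with a solution $u$ of \eqref{lossless} gives $i\delta \int_{\Omega_+} \nabla u_\delta \cdot \nabla u = - \int j u$. Hence $\|\nabla u_\delta\|_{L^2(\Omega_+)} \ge c/\delta$ whenever $\int j u \ne 0$.

\medskip
Theorem~\ref{thm2} shows what remains true of the idea that lemniscates are the only examples. A pair of complementary layers can be cancelled from any analytic matching curve, and the result is again a matching curve. We prove that every regular folded map arises in this way from a rational lemniscate. Corollary~\ref{cor1} deduces a description of all analytic curves on which $K$ has a kernel in $L^2$. We do not classify the non-regular folded maps of non-analytic curves, and we do not know whether an algebraic matching curve must be a lemniscate.

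\medskip
From \cite{Ng-Complementary, Ng-Superlensing} we take the reflection to a Cauchy problem. Our removal of a localized piece of the solution before gluing loosely resembles a step in \cite{Ng-Superlensing}. Since there is no loss here, the gluing must be exact, and we achieve this with the Beltrami equation. Moving a critical value in this way is a standard form of quasiconformal surgery \cite{BF}, close to Schiffer's interior variation. We also use Hilbert's lemniscate theorem and the polynomial models of holomorphic functions studied in \cite{Richards, RY}. Proofs of the versions we need are included.

\medskip
Section~\ref{sect-thm1} proves Theorem~\ref{thm1}. Section~\ref{sect-other} introduces the cancellation of layers and proves the classification.

\section{Proof of Theorem~\ref{thm1}}\label{sect-thm1}

Section~\ref{part1} collects three lemmas. We treat the nowhere analytic case first, in Section~\ref{part2}, because there the singularities of the reflection are visible at the interface itself. In the analytic case, in Section~\ref{part3}, we have to follow the reflection to a second sheet. We write $\mD$ for the unit disk and $B(a,\rho)$ for the open disk of centre $a$ and radius $\rho$.

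\subsection{Reflecting, removing and gluing}\label{part1}

We use two classical facts. The first is uniqueness for the Cauchy problem: a holomorphic function on a domain that extends continuously by zero to a smooth boundary arc vanishes identically.

The second concerns the Beltrami equation \cite[Chapter 5]{AIM}. If $\mu \in C_c^\infty(\mC)$ and $\sup |\mu| < 1$, there is a unique smooth diffeomorphism $\varphi$ of $\mC$ with
\begin{equation}\label{beltrami}
\bar\partial \varphi = \mu\, \partial \varphi, \qquad \varphi(z) = z + O(1/z) \mbox{ at infinity}.
\end{equation}
If a $C^1$ function $v$ satisfies $\bar\partial v = \mu\, \partial v$ on an open set, then $v \circ \varphi^{-1}$ is holomorphic. If $\mu \to 0$ in $C^{k+1}$ with support in a fixed disk, then $\varphi$ tends to the identity in $C^k$ on compact sets. The last statement follows from the formula $\varphi = z + \mathcal{C}(I - \mu \mathcal{S})^{-1}\mu$, where $\mathcal C$ and $\mathcal S$ are the Cauchy and Beurling transforms, since $\mathcal{S}$ is bounded on $W^{k+1,4}(\mC)$.

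\medskip
If $\Gamma$ is analytic near a point $p$, its Schwarz reflection is the anticonformal involution of a neighbourhood of $p$ that fixes $\Gamma$ pointwise and exchanges the two sides.

\begin{lemma}\label{lem-reflect}
Let $U$ be a folded map of $\Gamma$. If $\Gamma$ is analytic near $p$, with Schwarz reflection $R$, then $U \circ R = U$ near $p$.
\end{lemma}

\noindent{\bf Proof.} The function $U \circ R - U$ is holomorphic on the side $\Omega_+$ and vanishes on $\Gamma$. It is therefore zero on that side, and on the other because $R$ is an involution. \proofend

\medskip
The next lemma moves critical values on one side. The sides of a curve $\Gamma^0$ are denoted by $\Omega^0_\pm$.

\begin{lemma}\label{lem-glue}
Let $U$ be a folded map of a smooth curve $\Gamma^0$, and let $(z_j)$ be a finite or infinite sequence of critical points of $U$ in $\Omega^0_+$. Let $\theta_j \in C_c^\infty(\Omega_+^0)$ have pairwise disjoint supports, with $\theta_j = 1$ near $z_j$ and $U' \neq 0$ on $\supp \nabla \theta_j$. Given $k \ge 1$ and $\eta > 0$, there are $\eps_j^* > 0$ such that the following holds whenever $|\eps_j| < \eps_j^*$ for all $j$.

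The series $h = \sum_j \eps_j \theta_j$ converges in $C^\infty(\mC)$. There is a smooth diffeomorphism $\varphi$ of $\mC$, conformal outside the closure of $\bigcup_j \supp \nabla\theta_j$ and at infinity, and within $\eta$ of the identity in $C^k$ near $\Gamma^0$, such that
\begin{equation*}
W = (U + h) \circ \varphi^{-1}
\end{equation*}
is a folded map of $\Gamma = \varphi(\Gamma^0)$.
\end{lemma}

\noindent{\bf Proof.} Set
\begin{equation*}
\mu_j = \frac{\eps_j\, \bar\partial \theta_j}{U' + \eps_j\, \partial \theta_j} \quad \mbox{ on } \supp\nabla\theta_j,
\end{equation*}
and $\mu_j = 0$ elsewhere. For small $\eps_j$ this is a smooth function, and it tends to $0$ in $C^\infty$ as $\eps_j \to 0$. Given $\eta' \in (0,1)$, choose $\eps_j^*$ so that $|\eps_j| < \eps_j^*$ implies
\begin{equation*}
\|\eps_j \theta_j\|_{C^{k+j}} + \|\mu_j\|_{C^{k+j}} \le 2^{-j}\eta' \qquad (j \ge 1).
\end{equation*}
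Then $h$ and $\mu = \sum_j \mu_j$ are smooth and vanish in $\overline{\Omega}{}^0_-$, and $\|\mu\|_{C^{k+1}} \le \eta'$. Let $\varphi$ solve \eqref{beltrami}. It is as close to the identity as required if $\eta'$ is small.

Since the supports are disjoint, $\bar\partial (U + h) = \mu\, \partial (U + h)$ in $\Omega_+^0$. Hence $W$ is holomorphic in $\varphi(\Omega^0_+)$. In $\Omega^0_-$ the map $\varphi$ is conformal and $h = 0$, so $W$ is antiholomorphic and nonconstant in $\varphi(\Omega_-^0)$. Finally, $W$ is continuous. \proofend

\medskip
The third lemma is the smooth form of Hilbert's lemniscate theorem; compare \cite{EKS2}.

\begin{lemma}\label{lem-hilbert}
For every $k$, every smooth Jordan curve is a $C^k$ limit of Jordan curves $\{|P| = 1\}$, where $P$ is a polynomial with no critical point on the curve.
\end{lemma}

\noindent{\bf Proof.} By truncating the Fourier series of a parametrization, we may assume that the curve is analytic. Its exterior Riemann map $\Psi$, with $\Psi(\infty) = \infty$, then extends to a conformal map onto $\{|w| > \rho\}$ for some $\rho < 1$. Fix $\rho < \rho_1 < \rho_2 < 1$, and let $P_n$ be the polynomial part of $\Psi^n$ at infinity. Cauchy's formula on $\{|\Psi| = \rho_1\}$ gives
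\begin{equation*}
P_n = \Psi^n + O(\rho_1^n) \quad \mbox{ on } \{|\Psi| \ge \rho_2\}.
\end{equation*}
For large $n$ it follows that $|P_n| < 1$ on the curve $\{|\Psi| = \rho_2\}$, and hence inside it. Outside it, $P_n = \Psi_n^n$, where $\Psi_n$ is holomorphic and $\Psi_n/\Psi \to 1$ uniformly. So $\{|P_n| = 1\} = \{|\Psi_n| = 1\}$, and the conclusion follows from Cauchy's estimates. \proofend

\medskip
By Lemma~\ref{lem-hilbert}, it suffices to prove Theorem~\ref{thm1} near a fixed polynomial lemniscate $\Gamma^0 = \{|P| = 1\}$. Let $U_P: \hC \to \overline{\mD}$ be its folded map \eqref{def-Ur}. If $\Phi$ is nonconstant, holomorphic in $\mD$ and continuous in $\overline\mD$, then $\Phi \circ U_P$ is also a folded map of $\Gamma^0$. The two cases differ in the choice of $\Phi$.

\subsection{Proof of Theorem~\ref{thm1} in the nowhere analytic case}\label{part2}

Take a Blaschke product whose zeros accumulate at every point of the unit circle, and let $\Phi$ be a primitive of it. Since $|\Phi'| \le 1$, the folded map $U = \Phi \circ U_P$ is Lipschitz.

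Let $(z_j)$ be the critical points of $U$ in $\Omega_+^0$. They are isolated in $\Omega^0_+$. They accumulate at every point of $\Gamma^0$, because $P$ is locally injective there. Choose pairwise disjoint disks in $\Omega_+^0$ centred at the $z_j$, and cutoff functions $\theta_j$ supported in them and equal to $1$ near the centres.

The set $\mathcal{V}$ of critical values of $U$ in $\Omega_-^0$ is countable. We can therefore apply Lemma~\ref{lem-glue} with
\begin{equation}\label{choice-eps}
U(z_j) + \eps_j \notin \mathcal{V} \quad \mbox{ for all } j.
\end{equation}
We obtain a smooth curve $\Gamma = \varphi(\Gamma^0)$, as close to $\Gamma^0$ as we wish, with a Lipschitz folded map $W$. Each $\varphi(z_j)$ is a critical point of $W$, with critical value $U(z_j) + \eps_j$. The critical values of $W$ in $\Omega_-$ still form the set $\mathcal{V}$.

Suppose that $\Gamma$ is analytic near a point $p$. By Lemma~\ref{lem-reflect}, $W \circ R = W$ in a neighbourhood of $p$, and this neighbourhood contains some $\varphi(z_j)$. Since $R$ is a diffeomorphism, $R(\varphi(z_j)) \in \Omega_-$ is a critical point of $W$ with value $U(z_j) + \eps_j$. This contradicts \eqref{choice-eps}. So no arc of $\Gamma$ is analytic, and i) is proved. \proofend

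\subsection{Proof of Theorem~\ref{thm1} in the analytic case}\label{part3}

Here we move a single critical value. Fix a bounded convex domain $Y$ with smooth, nowhere analytic boundary such that
\begin{equation*}
[-1,1) \subset Y \quad \mbox{ and } \quad 1 \in \partial Y.
\end{equation*}
A suitable small perturbation of $B(-1,2)$ will do. For small $\sigma \in (0,1/2)$, the disks $B(0,\sigma)$ and $B(-1,\sigma)$ lie in $Y$, and the closure of
\begin{equation*}
S = \big\{ t \in Y;\ \dist(t, [-1,1]) < \sigma \big\}
\end{equation*}
does not contain all of $\partial Y$. Fix such a $\sigma$.

\medskip
\noindent{\it Step 1: the curve.} The polynomial $P$ has a holomorphic inverse branch $q$ on some disk $B(1, 2\rho)$ with $\rho < 1/4$. There is a conformal map $\chi: \mD \to Y$ with
\begin{equation*}
\chi^{-1}(\overline S) \subset B(1,\rho).
\end{equation*}
To see this, start from any conformal map, rotated so that $-1 \notin \chi^{-1}(\overline S)$. Then compose $\chi^{-1}$ with $w \mapsto (w + x)/(1 + xw)$ for $x < 1$ close to $1$. By the Kellogg--Warschawski theorem \cite[Chapter 3]{Pommerenke}, $\chi$ is a smooth diffeomorphism of $\overline\mD$ onto $\overline Y$. Since $0 \notin \partial Y$,
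\begin{equation*}
U = (\chi \circ U_P)^2
\end{equation*}
is a regular folded map of $\Gamma^0$. For $t \in \overline S$, set
\begin{equation*}
a_+(t) = q\big(\chi^{-1}(t)\big), \qquad a_-(t) = q\Big(1\big/\,\overline{\chi^{-1}(t)}\Big).
\end{equation*}
These maps are injective. The map $a_+: S \to \Omega^0_+$ is conformal and $a_-: S \to \Omega_-^0$ is anticonformal. They agree on $\overline S \cap \partial Y$, which they send into $\Gamma^0$, and $U(a_\pm(t)) = t^2$.

Take $\theta \in C_c^\infty(B(0,\sigma))$ with $0 \le \theta \le 1$ and $\theta = 1$ near $0$. Apply Lemma~\ref{lem-glue} to the critical point $a_+(0)$ and the cutoff $\theta \circ a_+^{-1}$, with a small real $\eps \in (0, 1/2)$. The map $\varphi$ is conformal near $\Gamma^0$. Hence $\Gamma = \varphi(\Gamma^0)$ is analytic and its folded map $W$ is regular. With $b_\pm = \varphi \circ a_\pm$,
\begin{equation}\label{Wb}
W(b_+(t)) = t^2 + \eps\theta(t), \qquad W(b_-(t)) = t^2 \qquad \mbox{ for } t \in S.
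\end{equation}
The map $b_-$ is anticonformal in $S$. The map $b_+$ is a diffeomorphism, conformal outside $\supp\theta$.

\medskip
\noindent{\it Step 2: the second sheet of the reflection.} Let $\lambda(t)$ be the principal square root of $t^2 + \eps\theta(t)$. For real $t \in (-1,1)$, including $t = 0$, we have $0 < \lambda(t) < 1$. So $(-1,1)$ has a connected open neighbourhood $N \subset S$ on which $\lambda$ is smooth and takes values in $S \setminus \{0\}$. Moreover,
\begin{equation}\label{lambda}
\lambda(t) = t \ \mbox{ in } N \cap B(1,\sigma), \qquad \lambda(t) = -t \ \mbox{ in } N \cap B(-1,\sigma).
\end{equation}
Define
\begin{equation*}
\widehat R = b_- \circ \lambda \circ b_+^{-1} \quad \mbox{ on } b_+(N).
\end{equation*}
By \eqref{Wb}, $W \circ \widehat R = W$. Since $\lambda \neq 0$, the map $W$ has an antiholomorphic local inverse at each value of $\widehat R$. It follows that $\widehat R$ is antiholomorphic.

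Let $Q$ be any polynomial in two variables with $Q(z,\bar z) = 0$ on $\Gamma$. The function $t \mapsto Q\big(b_+(t), \overline{b_-(t)}\big)$ is holomorphic in the convex set $Y \cap B(1,\sigma)$. It vanishes on
\begin{equation*}
J = \partial Y \cap B(1,\sigma),
\end{equation*}
where $b_+ = b_- \in \Gamma$, so it vanishes identically. By the first part of \eqref{lambda}, the holomorphic function $Q\big(z, \overline{\widehat R(z)}\big)$ vanishes on an open subset of $b_+(N)$, and hence on all of $b_+(N)$.

By the second part of \eqref{lambda}, the function $t \mapsto Q\big(b_+(-t), \overline{b_-(t)}\big)$ now vanishes near $(1-\sigma, 1)$. It is holomorphic in $Y \cap B(1,\sigma)$, because $B(-1,\sigma) \subset S \setminus \supp\theta$, and it is continuous up to $J$. We conclude that
\begin{equation}\label{second-sheet}
Q\big(b_+(-t), \overline{b_-(t)}\big) = 0 \quad \mbox{ for } t \in J.
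\end{equation}
Note that here $b_-(t)$ lies on $\Gamma$, whereas $b_+(-t)$ lies inside $\Omega_+$.

\medskip
\noindent{\it Step 3: the curve is not algebraic.} Suppose that an arc of $\Gamma$ lies on an algebraic curve. Since $\Gamma$ is analytic, there is then an irreducible polynomial $Q(z,w)$ with $Q(z, \bar z) = 0$ on all of $\Gamma$. It depends on $z$, since $\Gamma$ is infinite. So for all but finitely many $w$, the roots of $Q(\cdot, w)$ are simple.

As $b_-$ is injective, we can choose $t_0 \in J$ such that $w_0 = \overline{b_-(t_0)}$ is not one of the exceptional values. By \eqref{second-sheet} and the implicit function theorem, there is a function $Z$, holomorphic near $w_0$, such that $b_+(-t) = Z\big(\overline{b_-(t)}\big)$ for $t \in J$ near $t_0$. Equivalently,
\begin{equation*}
t = - b_+^{-1}\big(Z(\bar\zeta)\big), \qquad \zeta = b_-(t) \in \Gamma .
\end{equation*}
The right hand side is a nonconstant antiholomorphic function of $\zeta$ near $b_-(t_0)$. Away from its critical points, it maps arcs of the analytic curve $\Gamma$ onto analytic arcs. Thus $\partial Y$ contains an analytic arc, contrary to the choice of $Y$. This proves ii).

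A rational lemniscate is both analytic and algebraic, so neither $\Gamma_1$ nor $\Gamma_2$ is one. The statement about the kernel follows from the discussion after \eqref{plemelj}. \proofend

\begin{remark}\rm
With the disk $Y = B(-1,2)$, Steps 1 and 2 give an analytic curve with a solution $(f,g)$ that continues holomorphically across it. This curve is not a lemniscate either. Suppose that $\Gamma = \{|p_1| = |p_2|\}$ with coprime polynomials $p_1, p_2$, and take $Q(z,\bar w) = p_1(z)\overline{p_1(w)} - p_2(z)\overline{p_2(w)}$. Then \eqref{second-sheet} at $t = 1$ gives $|p_1| = |p_2|$ at the point $b_+(-1)$, which is not on $\Gamma$.
\end{remark}

\section{Other constructions of matching curves}\label{sect-other}

Lemma~\ref{lem-reflect} suggests a second way to produce matching curves, in which we remove the complementary layers themselves. It turns out to give all regular solutions.

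Let $\Gamma^0$ be an analytic Jordan curve. Let $\beta_\pm \subset \Omega_\pm^0$ be smooth Jordan curves that bound, together with $\Gamma^0$, closed annuli $A_\pm$, and set $D_\pm = \Omega^0_\pm \setminus A_\pm$. The layers $A_+$ and $A_-$ are {\it complementary} if there is a smooth diffeomorphism $R: A_+ \to A_-$ that is anticonformal in the interior and fixes $\Gamma^0$ pointwise. This is the notion of reflecting complementary media of \cite{Ng-Complementary}, for the coefficients $\pm 1$ in the plane.

We say that a smooth curve $\Gamma$ is {\it obtained from $\Gamma^0$ by cancelling} these layers if there are conformal maps $e_\pm: \Omega_\pm \to D_\pm$, which are then smooth up to the boundary, such that
\begin{equation}\label{cancel}
e_- = R \circ e_+ \quad \mbox{ on } \Gamma.
\end{equation}
In other words, we discard both layers and sew $D_+$ to $D_-$ by the reflection.

Let $U^0$ be a folded map of $\Gamma^0$. As in Lemma~\ref{lem-reflect}, $U^0 \circ R = U^0$ in $A_+$. By \eqref{cancel},
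\begin{equation}\label{U-cancel}
U = U^0 \circ e_\pm \quad \mbox{ in } \overline\Omega_\pm
\end{equation}
is continuous across $\Gamma$, so it is a folded map of $\Gamma$.

\begin{theorem}\label{thm2}
A smooth Jordan curve $\Gamma$ has a regular folded map if and only if it is obtained from a rational lemniscate $\{|r| = 1\}$ by cancelling complementary layers with $r' \neq 0$ on $\beta_+$. In that case $\Gamma$ is real analytic. Every regular folded map of $\Gamma$ has the form \eqref{U-cancel} with $U^0 = M U_r$, for suitable $M > 0$, $r$ and layers.
\end{theorem}

\begin{remark}\label{rem-C1}\rm
Step 3 of the proof below is local. It shows that $\Gamma$ is analytic near any point where a folded map is $C^1$ from each side and has nonzero derivative along $\Gamma$. A folded map is not constant on any arc of $\Gamma$. So a curve with a folded map that is $C^1$ up to the boundary is analytic on a dense open set, and the regularity in Theorem~\ref{thm1} i) is optimal in this sense.
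\end{remark}

\noindent{\bf Proof.} The sufficiency follows from \eqref{U-cancel} with $U^0 = U_r$. Conversely, let $U$ be a regular folded map of $\Gamma$. We shall insert a pair of layers along $\Gamma$ so as to obtain a lemniscate.

\medskip
\noindent{\it Step 1: a polynomial model for one side.} We claim that there are a polynomial $P$ and a smooth embedding $e_+: \overline\Omega_+ \to \mC$, conformal in $\Omega_+$, with
\begin{equation}\label{model}
U = P \circ e_+ \quad \mbox{ in } \overline\Omega_+ .
\end{equation}
For functions holomorphic on the closed domain, this is a known result; see \cite{Richards, RY}.

We first reduce to that case. Extend $U|_{\overline\Omega_+}$ to a smooth function $V$ on $\mC$. On $\Gamma$ we have $\bar\partial V = 0$ and $\partial V \neq 0$. Let $\mu$ be the quotient $\bar\partial V/\partial V$ multiplied by a cutoff function that equals $1$ near $\Gamma$ and is supported where $|\bar\partial V| < |\partial V|/2$. Then $\mu$ is smooth and vanishes in $\overline\Omega_+$. The solution $\varphi$ of \eqref{beltrami} is conformal in $\Omega_+$, and $F = V \circ \varphi^{-1}$ is holomorphic near $X = \varphi(\overline\Omega_+)$.

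Choose closed Jordan domains $X_1, X_2$, with $X$ in the interior of $X_1$ and $X_1$ in the interior of $X_2$, such that $F$ is holomorphic near $X_2$. Let $p$ be a polynomial whose zeros are those of $F'$ in $X_2$, with multiplicity. By Hermite interpolation there is a polynomial $H$ such that $(F - H)/p^2$ is holomorphic near $X_2$. Approximating this quotient by polynomials, using Runge's theorem, we get polynomials $P_n$ with
\begin{equation*}
P_n = F + (F')^2 k_n, \qquad k_n \to 0 \mbox{ uniformly on } X_2,
\end{equation*}
where the $k_n$ are holomorphic. For $z \in X_1$ and small $|y|$, Taylor's formula gives
\begin{equation*}
P_n\big(z + F'(z) y\big) - F(z) = F'(z)^2 \Big[ k_n + \big(1 + 2F'' k_n + F' k_n'\big) y + T_n(z,y)\, y^2 \Big],
\end{equation*}
with $T_n$ holomorphic and bounded independently of $n$.

By Rouch\'e's theorem, for large $n$ the bracket has exactly one zero $y_n(z)$ in a fixed small disk. This zero is holomorphic in $z$ and tends to $0$ uniformly on $X_1$. So $z \mapsto z + F'(z) y_n(z)$ converges to the identity, and for large $n$ it is injective near $X$. Its composition with $\varphi$ is the map $e_+$ in \eqref{model}, with $P = P_n$.

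\medskip
\noindent{\it Step 2: inserting the layers.} Let $M$ exceed $\max_{\hC} |U|$ and the moduli of all critical values of $P$. Then $\Delta = \{|P| < M\}$ is a Jordan domain with analytic boundary. It contains the closure of $D_+ = e_+(\Omega_+)$. Let $A_+ = \overline\Delta \setminus D_+$, let $A_-$ be a second copy of this closed annulus, and let $R: A_+ \to A_-$ send each point to its copy.

Form a topological sphere $\Sigma$ from the disjoint union of $\overline\Delta$, $A_-$ and $\overline\Omega_-$ by making two seams. Identify $z \in \partial\Delta$ with $R(z)$, and identify $\zeta \in \Gamma$ with $R(e_+(\zeta))$. Define $r: \Sigma \to \hC$ by
\begin{equation*}
r = \left\{ \begin{array}{cl}
P/M & \mbox{ in } \overline\Delta, \\[4pt]
M\big/\,\overline{P \circ R^{-1}} & \mbox{ in } A_-, \\[4pt]
M\big/\,\overline{U} & \mbox{ in } \overline\Omega_- .
\end{array} \right.
\end{equation*}
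This map is continuous, by \eqref{model} and because $|P| = M$ on $\partial\Delta$. Give $\Delta$ and $\Omega_-$ their usual complex structures, and give the interior of $A_-$ the conjugate one. Then $r$ is meromorphic and nonconstant in each of the three pieces.

We check that $r$ is a local homeomorphism along both seams. On the first seam, $P' \neq 0$, and the two sides are sent to opposite sides of the unit circle.

For the second seam, let $\zeta \in \Gamma$. The map $U$ sends a short arc of $\Gamma$ around $\zeta$ diffeomorphically onto an arc $\gamma$. The parts of $\Omega_+$ and $\Omega_-$ near $\zeta$ lie on opposite sides of $\Gamma$, and the Jacobian of $U$ has opposite signs on them. Hence $U$ maps both diffeomorphically to the {\it same} side of $\gamma$. By \eqref{model}, $P$ is locally injective at $e_+(\zeta)$ and sends the nearby part of $D_+$ to that side too. So it sends the nearby part of $A_+$ to the other side. Thus the map given by $P \circ R^{-1}$ on $A_-$ and by $U$ on $\overline\Omega_-$ is a local homeomorphism at $\zeta$, and so is $r$.

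Using $r$ as a chart along the seams, we make $\Sigma$ a Riemann surface on which $r$ is meromorphic. By the uniformization theorem we may identify $\Sigma$ with $\hC$, keeping the point $\infty \in \Omega_-$ at infinity. Then $r$ is rational. By the choice of $M$, we have $|r| < 1$ in $\Delta$ and $|r| > 1$ outside $\overline\Delta$. So $\Gamma^0 = \partial\Delta$ is a rational lemniscate.

The map $R$ is anticonformal and fixes $\Gamma^0$. Let $e_-$ be the inclusion of $\overline\Omega_-$ in $\Sigma$. It is conformal in $\Omega_-$, and \eqref{cancel} holds by the definition of the second seam. Near the boundaries of their domains, $R$ and $e_-$ are obtained by composing $1/\bar r$ and $M/\,\overline U$ with local inverses of $r$. They are therefore smooth up to the boundary, and $\beta_\pm$ are smooth curves. Finally, $r' \neq 0$ on $\beta_+ = e_+(\Gamma)$, and $U = M U_r \circ e_\pm$ in $\overline\Omega_\pm$.

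\medskip
\noindent{\it Step 3: analyticity.} Let $\zeta \in \Gamma$. As we saw, $U$ maps the two sides of $\Gamma$ near $\zeta$ to the same side of $\gamma$. Hence
\begin{equation*}
R_1 = \big(U|_{\overline\Omega_-}\big)^{-1} \circ U
\end{equation*}
is defined in $\overline\Omega_+$ near $\zeta$. It is anticonformal and fixes $\Gamma$. Let $\kappa: \overline\mD \to \overline\Omega_+$ be a Riemann map. Near $\kappa^{-1}(\zeta)$, extend it to $|w| > 1$ by $\kappa(w) = R_1\big(\kappa(1/\bar w)\big)$. The extension is continuous, and holomorphic off the unit circle, so it is holomorphic by Morera's theorem. Since $\kappa' \neq 0$ on the circle, $\Gamma$ is analytic near $\zeta$. \proofend

\medskip
On an analytic curve the regularity assumption can be dropped, because the irregular part of a solution is confined to an arbitrarily thin pair of layers, which can be cancelled. We write $E^2$ for the Hardy--Smirnov class \cite[Chapter 10]{Duren}.

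\begin{corollary}\label{cor1}
Let $\Gamma$ be an analytic Jordan curve. Then $K$ has a nontrivial kernel in $L^2(\Gamma)$ if and only if there is a rational lemniscate $\Gamma^0 = \{|r| = 1\}$ with the following two properties.
\begin{enumerate}
\item[i)] One and the same curve is obtained by cancelling complementary layers from $\Gamma$ and from $\Gamma^0$, with maps $e_\pm$ and $e_\pm^0$ respectively.
\item[ii)] The function $r \circ e_+^0 \circ e_+^{-1}$ extends to a function in $E^2(\Omega_+)$.
\end{enumerate}
\end{corollary}

\noindent{\bf Proof.} Let $\psi \in L^2(\Gamma)$ be real and nonzero, with $K\psi = 0$. The functions $f$ and $g$ defined by its Cauchy integral are in $E^2$, and \eqref{plemelj} holds almost everywhere for their nontangential limits. So $f = \bar g$ almost everywhere. Since $g(\infty) = 0$ and $\psi \ne 0$, neither function is constant.

Let $R$ be the Schwarz reflection, defined in a collar of $\Gamma$. By the Luzin--Privalov uniqueness theorem, $f = \bar g \circ R$ in the inner half of the collar. Choose an analytic curve $\beta_+$ there, parallel to $\Gamma$ and avoiding the zeros of $f'$, and let $\beta_- = R(\beta_+)$. Sewing $D_+$ to $D_-$ by the analytic diffeomorphism $R|_{\beta_+}$ and uniformizing, we obtain an analytic curve from $\Gamma$ by cancellation. The functions $f \circ e_+$ and $\bar g \circ e_-$ form a regular folded map of this curve. Theorem~\ref{thm2} gives i) and $r \circ e^0_+ \circ e_+^{-1} = f/M$, which is ii).

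Conversely, assume i) and ii), and let $f$ be the extension in ii). Let $A_\pm$, $D_\pm$ and $R$ now refer to the layers of $\Gamma$. Set
\begin{equation*}
\bar g = U_r \circ e_-^0 \circ e_-^{-1} \ \mbox{ in } \overline D_-, \qquad \bar g = f \circ R^{-1} \ \mbox{ in } A_- \setminus \Gamma .
\end{equation*}
The two definitions agree on $\beta_-$, by \eqref{cancel} and \eqref{U-cancel}. So $g$ is holomorphic in $\Omega_-$. Near $\Gamma$, the map $R$ is the Schwarz reflection. Hence $g$ is in $E^2$ and $f = \bar g$ almost everywhere on $\Gamma$. After subtracting constants we may assume that $g(\infty) = 0$. Then $\psi = f + g$ is real, and it is nonzero because $f$ is not constant. Cauchy's formula and \eqref{plemelj} give $K\psi = 0$. \proofend

\begin{thebibliography}{99}

\bibitem{AKMP} K. Ando, H. Kang, Y. Miyanishi, and M. Putinar, \emph{Spectral analysis of Neumann--Poincar\'e operator}, Rev. Roumaine Math. Pures Appl. \textbf{66} (2021); arXiv:2003.14387.

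\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{BF} B. Branner and N. Fagella, \emph{Quasiconformal surgery in holomorphic dynamics}, Cambridge University Press, 2014.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{EKS} P. Ebenfelt, D. Khavinson, and H. S. Shapiro, \emph{An inverse problem for the double layer potential}, Comput. Methods Funct. Theory \textbf{1} (2001), 387--401.

\bibitem{EKS2} P. Ebenfelt, D. Khavinson, and H. S. Shapiro, \emph{Two-dimensional shapes and lemniscates}, Contemp. Math. \textbf{553} (2011), 45--59.

\bibitem{KPS} D. Khavinson, M. Putinar, and H. S. Shapiro, \emph{Poincar\'e's variational problem in potential theory}, Arch. Ration. Mech. Anal. \textbf{185} (2007), 143--184.

\bibitem{LPY} K. Lazebnik, P.-O. Paris\'e, and M. Younsi, \emph{Rational lemniscates and the matching problem}, preprint, 2025.

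\bibitem{Ng-Complementary} H.-M. Nguyen, \emph{Asymptotic behavior of solutions to the Helmholtz equations with sign changing coefficients}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6581--6595.

\bibitem{Ng-Superlensing} H.-M. Nguyen, \emph{Superlensing using complementary media}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 471--484.

\bibitem{NMM} N. A. Nicorovici, R. C. McPhedran, and G. W. Milton, \emph{Optical and dielectric properties of partially resonant composites}, Phys. Rev. B \textbf{49} (1994), 8479--8482.

\bibitem{PR} J. B. Pendry and S. A. Ramakrishna, \emph{Focusing light using negative refraction}, J. Phys.: Condens. Matter \textbf{15} (2003), 6345--6364.

\bibitem{Pommerenke} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Richards} T. Richards, \emph{Conformal equivalence of analytic functions on compact sets}, Comput. Methods Funct. Theory \textbf{16} (2016).

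\bibitem{RY} T. Richards and M. Younsi, \emph{Conformal models and fingerprints of pseudo-lemniscates}, Constr. Approx. \textbf{45} (2017), 129--141.

\end{thebibliography}

\end{document}
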